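# Localization Length and Mobility of Quantum Wires with Finite-Range Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization length $\xi$ of a multisubband quantum wire is related to its Boltzmann mobility $\mu$ in the weak-disorder limit, for impurities of finite range. The relevant length is $L_B=\pi\hbar n_e\mu/e$, where $n_e$ is the linear electron density. For two subbands we obtain $\xi$ in closed form and determine the optimal upper and lower bounds on $\xi/L_B$. For many subbands we prove that $\xi/L_B\to1$, with a power-law error, even when the impurity range grows as a small power of the wire width. For every number of subbands and every range, $\xi$ is at least the transport mean free path.

PACS numbers: 73.20.Fz; 72.15.Rn; 73.63.Nm.

Semiconductor quantum wires were proposed as conductors of very high mobility [1]. Any disorder localizes their states [2], however, so a wire conducts only over a length $\xi$, and one would like to predict $\xi$ from the mobility. Liu and Das Sarma [3] examined this numerically for one and two subbands. They found that $\xi$ is roughly proportional to $\mu$, exceeds the mean free path, grows with the impurity range, and drops when the second subband opens.

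Analytical work on several subbands has mostly assumed short-range or isotropic scattering. That $\xi$ is proportional to the conductivity of a thick wire is expected from scaling and from the nonlinear sigma model [4], and it follows from Fokker–Planck theory if all channels are postulated to be equivalent [5]. Schulz-Baldes [6] proved a one-sided bound of this form for the Anderson strip. Two chains with uncorrelated disorder were solved by Dorokhov [7] and, for unequal hoppings, by Xie, Kravtsov and Müller [8]. Grabsch [9] recently found all Lyapunov exponents for an isotropic white-noise potential in the unitary class. For correlated disorder the sum of the exponents is known [10], but it contains only the backscattering rates. A finite range makes forward intersubband scattering stronger than backscattering, and both $\mu$ and $\xi$ depend on it.

In this paper the forward and backward rates are kept independent, and three results are derived in the weak-disorder limit. For two occupied subbands and any impurity range $s$, we find $\xi$ exactly and show that

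$$c_*L_B\le \xi\le 2L_B,\qquad 7/8\le c_*<0.98, \tag{1}$$

where both $c_*$ and $2$ are optimal over all scattering rates. For $N$ subbands in a wire of width $w$, with $k_Fw/\pi=N+\vartheta$ and $0<\vartheta\le1$, we show that

$$\Big|\frac{L_B}{\xi}-1\Big|\le \frac{c_1\,[\max(sk_F,\ \ln N,\ 1/\vartheta)]^{c_2}}{\sqrt N} \tag{2}$$

whenever the right side is at most one. Here $c_1$ and $c_2$ are absolute constants. Finally, for all $N$ and $s$,

$$\xi\ \ge\ 1/\lambda_{\min}(\mathcal C)\ \ge\ \bar l , \tag{3}$$

where $\mathcal C$ is the Boltzmann collision matrix and $\bar l$ is the transport mean free path averaged over subbands.

We use the hard-wall strip of Ref. [3]. Its modes are $\chi_n(y)=\sqrt{2/w}\,\sin q_ny$, with $q_n=n\pi/w$ and $k_n^2+q_n^2=k_F^2$. Impurities of areal density $n_i$ are placed independently in the strip. Each has the potential $v_0G_s(x-x_i)G_s(y-y_i)$, where $G_s(x)=e^{-x^2/s^2}/\sqrt\pi s$, and the mean potential is subtracted. The Born rates per unit length for forward ($n\ne m$) and backward scattering are

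$$f_{nm}=\Gamma a_na_mD_{nm}e^{-s^2(k_n-k_m)^2/2},\qquad b_{nm}=\Gamma a_na_mD_{nm}e^{-s^2(k_n+k_m)^2/2}. \tag{4}$$

Here $a_n=k_F/k_n$, $\Gamma=n_i(m^*v_0/\hbar^2k_F)^2/w$, and

$$D_{nm}=w\int_0^w dy'\Big[\int_0^w\chi_n\chi_m\,G_s(y-y')\,dy\Big]^2 .$$

We allow any symmetric rates with $b_{nm}>0$ and $f_{nm}\ge b_{nm}$ for $n\neq m$. We set $f_{nn}=0$, $\kappa_n=\sum_mb_{nm}$, and $r_n=\sum_m(f_{nm}+b_{nm})$. Where they act as matrices, $\kappa$ and $r$ are diagonal.

Write a real solution as $\sum_n\chi_nk_n^{-1/2}(\alpha_ne^{ik_nx}+{\rm c.c.})$. As $v_0\to0$ at generic $k_F$, the standard diffusion approximation [11] gives the Stratonovich equation

$$d\alpha=i\,dF\circ\alpha+dB\circ\bar\alpha . \tag{5}$$

The matrix $dF$ is Hermitian and $dB$ is symmetric. Their entries are otherwise independent, circular complex Brownian increments of variances $f_{nm}dx$ and $b_{nm}dx$. Intrasubband forward scattering only rotates the phases of the $\alpha_n$ and has been gauged away. Equation (5) defines the weak-disorder limit, and all results below are statements about it. Its Lyapunov exponents are $\pm\gamma_1,\dots,\pm\gamma_N$, in order of decreasing magnitude, and $\xi=1/\gamma_N$. For a process $Z$, we write $\mathcal A[Z]$ for its Itô drift and $\mathcal V[Z]$ for its rate of quadratic variation.

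To isolate $\gamma_N$, let the columns of $M$ be $N$ solutions with $M(0)$ unitary. Current conservation keeps $M^\dagger M$ real, so the reflection matrix $R=M\bar M^{-1}$ is unitary and symmetric. Let $t=(M^\dagger)^{-1}t_0$ with $t_0$ real. Then $R\bar t=t$, and in Itô form

$$\begin{aligned}
dR&=i\,dF\,R+iR\,d\bar F+dB-R\,d\bar B\,R-\big[\tfrac12(rR+Rr)+f\odot R\big]dx,\\
dt&=(i\,dF-R\,d\bar B)\,t-\tfrac12 r\,t\,dx ,
\end{aligned}\tag{6}$$

where $\odot$ is the entrywise product. Put $u=t/|t|$. The noise generates the full symplectic algebra, so $(R,u)$ has a unique stationary law, $|t|$ decays at the rate $\gamma_N$, and $|\det M|$ grows at the rate $\sum_j\gamma_j$ [12]. We work in the stationary state and denote averages by $\langle\cdot\rangle$. The drift of any smooth function of $(R,u)$ then has zero average.

Define $p_n=|u_n|^2$, $\rho_{nm}=|R_{nm}|^2$, and

$$G=-r+f+\rho b .$$

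The matrix $\rho$ is symmetric and doubly stochastic. Hence $G$ has nonnegative off-diagonal entries and zero column sums. For a real vector $\phi$, let $\Phi={\rm diag}\,\phi$ and $\Phi^R=R\Phi R^\dagger$. Equation (6) gives

$$d(t^\dagger\Phi t)=|t|^2\big\{[\phi\cdot Gp+X(\phi)]\,dx+dm_\phi\big\}, \tag{7}$$

$$X(\phi)=\sum_{k\ne j}b_{kj}\Phi^R_{kj}\bar u_ku_j,\qquad dm_\phi=2\,{\rm Re}\;u^\dagger\Phi(i\,dF-R\,d\bar B)u .$$

For $\phi=\mathbf 1$ the drift vanishes and $dm_{\mathbf 1}=-2\,{\rm Re}\,u^Td\bar Bu$. Applying Itô's formula to $\ln|t|^2$ and to $\ln\det M$, we obtain

$$\frac2\xi=\Big\langle 2\,p\cdot bp-\sum_nb_{nn}p_n^2\Big\rangle,\qquad \sum_j\gamma_j=\frac12\sum_{nm}b_{nm}. \tag{8}$$

These are the continuum forms of the channel-weight formula of Ref. [6] and of the sum rule of Ref. [10].

The mobility follows from the Boltzmann equation for the transport lengths $l_n=v_n\tau_n$:

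$$\mathcal C\,l=\mathbf 1,\qquad \mathcal C=r-f+b=\mathcal D+\kappa+b,\qquad L_B=2\sum_nl_n=\frac{\pi\hbar n_e\mu}{e}. \tag{9}$$

Here $(\mathcal Dh)_n=\sum_mf_{nm}(h_n-h_m)$, and $\bar l=L_B/2N$. The matrix $\mathcal C$ is positive definite with nonpositive off-diagonal entries. Therefore $l$ and the lowest eigenvector of $\mathcal C$ can be taken nonnegative.

For one subband, Eqs. (8) and (9) give the familiar result $\xi=2/b_{11}=2L_B$, whatever the range. The range dependence at fixed mobility reported in Ref. [3] for this case is thus absent at Born order.

We now prove Eq. (3). Let $\psi>0$ be the lowest eigenvector of $\kappa+2\mathcal D$, with eigenvalue $E_0$. Take $\phi_n=\psi_n^2$ and $S=\phi\cdot p$ in Eq. (7). The part of the drift that contains $R$ is

$$(\rho\phi)\cdot bp+X(\phi)=\mathbb E\,|\Phi^{1/2}R\,d\bar B\,u|^2/dx ,$$

where $\mathbb E$ averages over the increment. By the Cauchy–Schwarz inequality, the $dB$ part of $\mathcal V[m_\phi]$ is at most $2S$ times this quantity. The two therefore make a nonnegative net contribution to the drift of $\ln t^\dagger\Phi t$, and

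$$\mathcal A[\ln t^\dagger\Phi t]\ge-\frac{p\cdot(\kappa+\mathcal D)\phi}{S}-\sum_{n<m}f_{nm}\frac{(\phi_n-\phi_m)^2p_np_m}{S^2}.$$

We have

$$(\psi_n+\psi_m)^2p_np_m\le(p_n+p_m)(\phi_np_n+\phi_mp_m)\le(p_n+p_m)S .$$

It follows that

$$\mathcal A[\ln t^\dagger\Phi t]\ge-\frac1S\sum_np_n\psi_n\big[(\kappa+2\mathcal D)\psi\big]_n=-E_0 , \tag{10}$$

so $2/\xi\le E_0$. On nonnegative vectors the quadratic form of $\kappa+2\mathcal D$ is at most twice that of $\mathcal C$, which gives $E_0\le2\lambda_{\min}(\mathcal C)$. Finally, $\lambda_{\min}(\mathcal C)\le l\cdot\mathcal Cl/|l|^2\le1/\bar l$. This proves Eq. (3).

For two subbands we abbreviate $b_n=b_{nn}$, $b=b_{12}$, $f=f_{12}$, and

$$\sigma=b_1+b_2,\quad \Delta=b_1-b_2,\quad g=f+b,\quad W=\sigma+2f .$$

The exact result is

$$\frac2\xi=\frac\sigma2+g-H,\qquad H=\frac\Delta2\coth\frac{\Delta J}2,\qquad J=\mathcal J\Big(g,\frac W2-b\Big), \tag{11}$$

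$$\mathcal J(A,A')=\int_{-\infty}^{\infty}\frac{dv}{2A\cosh v+2A'}=\frac{{\rm arccosh}(A'/A)}{\sqrt{A'^2-A^2}} .$$

The last expression is continued analytically for $A'<A$, and $H=1/J$ at $\Delta=0$. The case $f=b$ is the one treated in Refs. [7,8].

To derive Eq. (11), let $I_n=|\alpha_n|^2$ and $v=\ln(I_1/I_2)$. Itô's formula applied to Eq. (5) gives

$$\mathcal A[\ln I_n]=b_n+b-f,\qquad \tfrac12\mathcal V[v]=d(v)\equiv2g\cosh v+W-2b .$$

Set $Z(v)=\int_v^\infty dv'/d(v')$, and define $\Theta$ by

$$\Theta'(v)=-\frac{e^{\Delta Z(v)}-1}{e^{\Delta J}-1}.$$

Since $\Theta'(\infty)=0$ and $\Theta'(-\infty)=-1$, the function $\ln I_1+\Theta(v)$ differs from $\ln|\alpha|^2$ by a smooth bounded function. Its drift is constant:

$$b_1+b-f+d(v)\Theta''+\Delta\Theta'=b_1+b-f+\frac{\Delta}{e^{\Delta J}-1}.$$

This constant is therefore $2\gamma_1$. Subtracting it from $2(\gamma_1+\gamma_2)=\sigma+2b$ gives Eq. (11). Solving Eq. (9) gives the quantity to be compared with it,

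$$\frac1{L_B}=\frac{\sigma+2b}4-\frac{\Delta^2}{4W}. \tag{12}$$

The upper bound in Eq. (1) is equivalent to $H\le T$, where $T=W/4+g/2+\Delta^2/4W$. With $Q^2=T^2-\Delta^2/4$, this in turn is equivalent to $J\ge\mathcal J(Q,T)$. Put $U=(W^2-\Delta^2)/4W$, which lies in $[0,W/4]$. Then

$$Q^2=(U-g/2)^2+gW/2\ \ge\ (U+g/2)^2,\qquad T+Q\ge W/2+g .$$

If $W\ge2g$, then $Q\ge g$. Hence $2Q\cosh v+2T\ge d(v)$ for all $v$, and the claim follows. If $W<2g$, set $\cos\theta=(W-2b)/2g$. Then

$$J=\frac{\theta}{g\sin\theta}\ge\frac1{g\cos(\theta/2)}=\frac2{\sqrt{g(\sigma+4f)}}\ge\frac1Q\ge\mathcal J(Q,T).$$

The ratio $2$ is approached when $f,b\to0$ and $b_1\ll b_2$.

For the lower bound, consider $2/L_B-2c/\xi$ with $0<c\le1$. It is nondecreasing in $b$, because $d(v)$, and hence $H$, increases with $b$. It is concave in $\Delta^2$, because $x\coth x$ is concave in $x^2$. It therefore suffices to check $b=0$ with $\Delta=0$ or $|\Delta|=\sigma$.

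In the first case $H=1/J\ge f$, so $\xi\ge L_B$. In the second case put $\delta=\sigma/2f=\cosh\eta-1$ and $E=e^{2\eta\tanh(\eta/2)}$. Then

$$\frac\xi{L_B}=\frac{\delta}{1+\delta}\Big(1-\frac{2\delta}{E-1}\Big)^{-1}. \tag{13}$$

The optimal constant $c_*$ is the minimum of this function over $\eta>0$. Its value at $\eta=3$ is $0.979$, so $c_*<0.98$.

The bound $c_*\ge7/8$ is equivalent to $(E-1)(1-\delta/7)\le2\delta(1+\delta)$. The inequality $x\tanh x\le2\ln\cosh x$ gives $E\le(1+\delta/2)^4$. It then suffices that

$$\delta^3+\delta^2-32\delta+88=(\delta-3)^2(\delta+6)+\delta^2-5\delta+34\ge0 ,$$

which holds for all $\delta\ge0$. This completes the proof of Eq. (1).

Equations (11) and (12) also show how the range matters. For $f\gg\sigma,b$ they give $\xi/L_B\to3/2$. For $b_2\gg g,b_1$ they give $\xi/L_B\to1$. In Eq. (4) the overlaps $D_{nm}$ vary only as powers of $s$. As $s\to\infty$ the ratio therefore tends to $3/2$ if $k_1<3k_2$, and to $1$ if $k_1>3k_2$. Just above the second threshold, $\xi\simeq L_B\simeq2/g\propto k_2$, whereas $\xi=2/b_1$ just below it. This is the Born-limit form of the drop seen in Refs. [3,8].

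We turn to many subbands, and prove a statement more general than Eq. (2). Choose a unit of length and write $f_{nm}=a_na_m\hat f_{nm}$ and $b_{nm}=a_na_m\hat b_{nm}$, with $a_n\ge1$. Suppose that, for some $K\ge\max(2,\ln N)$,

$$\sum_na_n^2\le KN,\qquad \hat f_{nm}\le K,\qquad \sum_{nm}\hat b_{nm}\ge N^2/K, \tag{14a}$$

$$\sum_{nm}\hat f_{nm}(h_n-h_m)^2\ge\frac NK\sum_n(h_n-\bar h)^2\quad\text{for all real }h, \tag{14b}$$

$$\hat b_{nm}=\int g_\omega(n)\,g_\omega(m)\,d\omega . \tag{14c}$$

In Eq. (14b), $\bar h$ is the mean of the components of $h$. In Eq. (14c), the $g_\omega$ are complex with $|g_\omega|\le1$, and the measure has mass at most $K$. No lower bound on any individual rate is assumed. We shall show that

$$|L_B/\xi-1|\le c_1K^{c_2}N^{-1/2} \tag{15}$$

with absolute constants, whenever the right side is at most one.

The rates (4), with $\Gamma=1$, satisfy these conditions.

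* *Condition (14c).* Write $D_{nm}$ as a triple integral and the Gaussian factor as an average of $e^{i(k_n+k_m)x}$. This gives Eq. (14c) with mass at most 4, and also $\hat f_{nm}\le4$.
* *Velocities.* Direct summation gives $\sum a_n^2\le(N+1)(1/\vartheta+1+\ln N)$.
* *Overlaps.* Extending the inner integral in $D_{nm}$ to the whole line gives $\sqrt{D_{nm}}\ge2^{-1/2}e^{-s^2(q_n-q_m)^2/4}-O(\sqrt{s/w})$.
* *Rates.* Let $s_*=\max(1,sk_F)$, and cut the quarter circle of points $(k_n,q_n)$ into $\lceil2s_*\rceil$ equal arcs. For $N\gg s_*^2$, each arc contains at least a constant times $N/s_*^2$ subbands. The rates $\hat f_{nm}$ are bounded below within an arc and between adjacent arcs. The rates $\hat b_{nm}$ are bounded below in the arc nearest $k_n=0$, which gives the last condition in Eq. (14a).
* *Condition (14b).* Join any two subbands through uniformly chosen members of the intervening arcs. Each link carries a total weight $O(s_*^4)$ and each path has length $O(s_*)$. The Cauchy–Schwarz inequality then gives Eq. (14b) with $K=O(s_*^5)$.

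Thus $K$ may be taken as a constant times $\max(s_*^5,\ln N,1/\vartheta)$, and Eq. (2) follows from Eq. (15).

The idea of the proof is that $p$ and the vector

$$Y=l+\rho\,l$$

obey the same linear equation, up to small errors. Two exact identities then fix the constant in Eq. (15). Below, $A\lesssim A'$ means $A\le cK^{c'}A'$ with absolute $c$ and $c'$, and $\asymp$ denotes such bounds in both directions. We may assume that $\sqrt N$ exceeds any such factor that occurs. We put $\epsilon=N^{-1/2}$, $P_1=\sum a_np_n$, and $P_2=\sum a_n^2p_n$, so that $1\le P_1^2\le P_2$.

*(i) Sizes.* Equation (14a) gives $a_n\lesssim\sqrt N$ and $\sum a_n\lesssim N$. Taking for $h$ a coordinate vector in Eq. (14b) gives $\sum_n\hat f_{nm}\ge N/4K$. Hence $r_n\asymp a_nN$.

Let $\hat\kappa_n=\sum_m\hat b_{nm}$, which is at most $KN$. Since $l\ge0$,

$$\sum l_n=l\cdot\mathcal Cl\ge l\cdot\mathcal Dl+\sum\hat\kappa_nl_n^2\gtrsim N|l|^2 .$$

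In the last step, Eq. (14b) controls $l-\bar l$, and the inequality $\bar l^2\sum\hat\kappa_n\le2\sum\hat\kappa_nl_n^2+2KN|l-\bar l|^2$ controls $\bar l$. Therefore $|l|\lesssim N^{-1/2}$. Using $1\le\mathcal C_{nn}l_n\le1+(fl)_n$, we conclude that

$$1/(a_nN)\lesssim l_n\lesssim1/N,\qquad L_B\asymp1 .$$

*(ii) Equations of motion.* With $S=\phi\cdot p$ and $\Lambda={\rm diag}\,l$, Eqs. (6), (7) and (9) give

$$\mathcal A[p]=Gp+e_p,\qquad \mathcal A[Y]=GY+e_Y, \tag{16}$$

$$\begin{aligned}
\phi\cdot e_p&=X(\phi)-dm_{\phi-S}\,dm_{\mathbf 1}/dx,\\
\phi\cdot e_Y&=\sum_{k\ne j}b_{kj}\Phi^R_{kj}\Lambda^R_{jk}+\sum_{nm}f_{nm}\rho_{nm}(\phi_n-\phi_m)(l_n-l_m).
\end{aligned}$$

For the second equation, one finds $\mathcal A[\rho l]=(b-A\rho-\rho A+\rho b\rho)l+e_Y$ with $A=r-f$, and then uses $Al=\mathbf 1-bl$. The following bounds hold pointwise:

$$\begin{gathered}
|\phi\cdot e_p|\lesssim\|\phi\|_\infty P_2,\qquad \mathcal V[\phi\cdot p]\lesssim\sqrt N\,P_1\sum\phi_n^2p_n,\\
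|\phi\cdot e_Y|\lesssim\|\phi\|_\infty,\qquad \mathcal V[\phi\cdot Y]\lesssim|\phi|^2/N,\qquad \sum_n\mathcal V[Y_n]\lesssim\epsilon .
\end{gathered}\tag{17}$$

To prove the first line, note that Eq. (14c) and $\|\Phi^R\|=\|\phi\|_\infty$ give $|X(\phi)|\le2K\|\phi\|_\infty P_2$. The martingale part of $\phi\cdot p$ is $m_{\phi-S}$. Its $dF$ part has variation $\sum f_{nm}(\phi_n-\phi_m)^2p_np_m$. Its $dB$ part is $-2\,{\rm Re}\,v^Td\bar Bu$, where $v=R(\Phi-S)\bar u$ and $|v|^2\le\sum\phi_n^2p_n$. This part has variation $\lesssim P_1\sum a_k|v_k|^2$. Its covariation with $m_{\mathbf 1}$ is $\lesssim P_1\sum a_k|u_kv_k|\le P_2|v|$.

In the second line, the bound on $e_Y$ follows from the Cauchy–Schwarz inequality and $\|\Lambda\|\sum a_n^2\lesssim1$. The martingale part of $\phi\cdot Y$ is $2\,{\rm Re\,tr}(\Phi\,dR\,\Lambda R^\dagger)$. Each of its four terms has variation $\lesssim\sum a_na_m|(X_1\Phi X_2)_{nm}|^2$, for matrices with $\|X_1\|\,\|X_2\|\le\|\Lambda\|$. This sum is at most $a_{\max}^2\|\Lambda\|^2|\phi|^2$. Summed over coordinate vectors $\phi$, it is at most $a_{\max}\|\Lambda\|^2\sum a_n$.

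*(iii) Moments of $p$.* Since $|\rho a|\le|a|$, we have $a\cdot Gp\le-(N/4K)P_2+2K^2NP_1$. By Eq. (17), $|a\cdot e_p|\lesssim\sqrt NP_2$ and $\mathcal V[P_1]\lesssim\sqrt NP_1P_2$. The negative term absorbs both.

Stationarity of $P_1$ gives $\langle P_2\rangle\lesssim\langle P_1\rangle\le\langle P_2\rangle^{1/2}$. Stationarity of $P_1^2$ gives $\langle P_1P_2\rangle\lesssim\langle P_1^2\rangle$. Together with $P_2\lesssim\sqrt NP_1$, these yield

$$\langle P_2\rangle\lesssim1,\qquad\langle P_2^2\rangle\lesssim\sqrt N . \tag{18}$$

Next let $\Pi=\sum a_n^2p_n^2$. The same estimates give

$$\mathcal A\Big[\sum a_np_n^2\Big]+\frac N{2K}\Pi\ \lesssim\ \sqrt{N\Pi}\,P_1+\sqrt\Pi\,P_2+\sqrt N\,P_1^2 .$$

Averaging and using Eq. (18), we obtain $\langle\Pi\rangle\lesssim\epsilon$.

*(iv) Two identities.* We have $G=-\mathcal C+b+\rho b$ and $\sum Y_n=L_B$. Hence, exactly,

$$l\cdot Gp=Y\cdot bp-1,\qquad l\cdot GY=Y\cdot bY-L_B .$$

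Stationarity of $l\cdot p$ and $l\cdot Y$, with Eqs. (17) and (18), gives

$$|\langle Y\cdot bp\rangle-1|\lesssim1/N,\qquad|\langle Y\cdot bY\rangle-L_B|\lesssim1/N .$$

Put $z=p-Y/L_B$, so that $\sum z_n=0$ and $\|z\|_1\le2$. Substituting $p=z+Y/L_B$ in Eq. (8) and using (iii), we find

$$\Big|\frac1\xi-\frac1{L_B}-\langle z\cdot bz\rangle\Big|\lesssim\epsilon . \tag{19}$$

By Eq. (14c), it remains to prove that

$$\langle(\phi\cdot z)^2\rangle\lesssim\epsilon\quad\text{for every fixed real }\phi\text{ with }|\phi_n|\le a_n . \tag{20}$$

*(v) Mixing.* Consider the adjoint equation $dh/dx=-G^Th$, solved toward decreasing $x$. It does not increase ${\rm osc}\,h=\max h-\min h$. We claim that there are $\tau\lesssim1/N$ and $\eta\gtrsim1$ with the following property. Conditionally on the past, with probability at least $1/2$, an interval of length $\tau$ reduces the oscillation of every solution by a factor $1-\eta/2$. This is a bound on the Dobrushin coefficient [13] of the interval.

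Take the interval $[0,\tau]$ with $N\tau\ge1$, and normalize $|h_n(\tau)|\le1$. Let $\nu$ solve $d\nu=-r\nu\,dx+dM_Y$ with $\nu(0)=0$, where $M_Y$ is the martingale part of $Y$. Then $\hat Y=Y-\nu$ is differentiable, and

$$\hat Y'=G\hat Y+(f+\rho b)\nu+e_Y .$$

We may therefore use ordinary calculus along each path, although $h$ depends on the future:

$$\frac d{dx}\sum_n\hat Y_nh_n^2=\sum_{n\ne m}G_{nm}\hat Y_m(h_n-h_m)^2+\sum_n[(f+\rho b)\nu+e_Y]_n\,h_n^2 .$$

Now $G_{nm}\ge f_{nm}$ for $n\neq m$, $Y\ge l$, and the column sums of $f+\rho b$ are $r_m$. Hence

$$\int_0^\tau\sum_{nm}f_{nm}l_m(h_n-h_m)^2dx\le\Xi\equiv L_B+\|\nu(\tau)\|_1+\int_0^\tau\Big(5\sum r_n|\nu_n|+\|e_Y\|_1\Big)dx .$$

The quantity $\Xi$ does not depend on $h$. Itô's formula for $|\nu|^2$ and Eq. (17) bound the conditional mean of $|\nu(\tau)|^2+2\int\sum r_n\nu_n^2\,dx$ by $\lesssim\epsilon\tau$. Since $\sum r_n\lesssim N^2$, the Cauchy–Schwarz and Markov inequalities give $\Xi\lesssim1+N\tau\sqrt\epsilon$ with conditional probability at least $1/2$.

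On this event, (i) and Eq. (14b) provide a point $x_*\in[\tau/2,\tau]$ at which

$$\frac1N\sum_n(h_n-\bar h)^2\lesssim\frac1{N\tau}+\sqrt\epsilon .$$

Choose $N\tau\lesssim1$ large enough that the left side is below $1/64K^2$. Changing the sign of $h$ if necessary, assume $\bar h(x_*)\le0$. Call $n$ good if $h_n(x_*)\le1/2$ and $a_n\le4K^{3/2}$. At most $N/8K^2$ indices are not good. By (i), $\sum_{n\ \rm good}f_{nm}\ge a_mN/8K$ for every $m$.

The vector $\tilde h=1-h$ is nonnegative and satisfies $-\tilde h'\ge(f-r)\tilde h$. Its good components thus remain above $1/6$ over a length $\tau_0\asymp1/N$, and we may take $\tau\ge2\tau_0$. On that stretch,

$$-\tilde h_m'\ge-r_m\tilde h_m+a_mN/48K\quad\text{for all }m .$$

Since $r_m\asymp a_mN$, it follows that $\tilde h_m(x_*-\tau_0)\ge\eta$ for all $m$, with $\eta\gtrsim1$. Hence ${\rm osc}\,h(0)\le2-\eta$, as claimed.

*(vi) Conclusion.* Take $[0,x_1]$ to consist of $\lceil(8/\eta)\ln N\rceil$ consecutive intervals of length $\tau$. Then $x_1\lesssim1/N$, because $K\ge\ln N$. Solve the adjoint equation with $h(x_1)=\phi$. By (v), successive conditioning gives $\langle[{\rm osc}\,h(0)]^2\rangle\lesssim a_{\max}^2/N^2\lesssim1/N$. Also, $(G^Ta)_m\le-(N/4K)a_m^2+2K^2Na_m\lesssim N$. Comparison with $a$ plus a linearly growing constant then shows that $|h_n(x)|\lesssim a_n$ on $[0,x_1]$.

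Now let $\nu$ solve $d\nu=-r\nu\,dx+dM_z$ with $\nu(0)=0$, where $M_z$ is the martingale part of $z$. Differentiating $h\cdot(z-\nu)$ gives

$$\phi\cdot z(x_1)=h(0)\cdot z(0)+\phi\cdot\nu(x_1)+\int_0^{x_1}h\cdot j\,dx, \tag{21}$$

with $j=(f+\rho b)\nu+e_p-e_Y/L_B$. We bound the three terms in mean square.

The first term is at most ${\rm osc}\,h(0)$ in magnitude, because $\sum z_n=0$ and $\|z\|_1\le2$.

For the second term, the Itô isometry and Eqs. (17) and (18) give, for any $x$ and any fixed $|\phi_n|\le a_n$,

$$\langle(\phi\cdot\nu)^2\rangle\lesssim\sum_n\frac{a_n^2}{r_n}\Big(\sqrt N\langle P_1p_n\rangle+\frac1N\Big)\lesssim\epsilon . \tag{22}$$

For the third term, apply Eq. (22) to the rows of $f$ and $b$. This gives $\langle|f\nu|^2+|b\nu|^2\rangle\lesssim N\epsilon$. Since $\rho$ is a contraction, Eq. (17) gives

$$\sum a_n|j_n|\lesssim\sqrt N\,\big(|f\nu|+|b\nu|+P_2\big).$$

By Eq. (18), the right side has mean square $\lesssim N^2\epsilon$. The integral in Eq. (21) therefore has mean square $\lesssim x_1^2N^2\epsilon\lesssim\epsilon$.

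This proves Eq. (20). Equation (19) and $L_B\lesssim1$ then give Eq. (15).

In summary, the approximate proportionality between localization length and mobility found in Ref. [3] becomes a quantitative law in the weak-disorder limit. In units of $L_B=\pi\hbar n_e\mu/e$, the localization length is $2$ for one subband, lies between $c_*$ and $2$ for two, and tends to $1$ for many. It never falls below the transport mean free path. For example, $n_e=10^6\,{\rm cm^{-1}}$ and $\mu=10^5\,{\rm cm^2V^{-1}s^{-1}}$ give $L_B\simeq2.1\,\mu$m. A two-subband wire with these parameters has $\xi$ between about $1.8$ and $4.1\,\mu$m, whatever the impurity range.

The limit $v_0\to0$ is taken first, and we have not estimated corrections at finite impurity strength, which dominate very near a threshold. Equation (2) is useful only while $sk_F$ and $1/\vartheta$ stay below a small power of $N$. We have not optimized that power.

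---

[1] H. Sakaki, Jpn. J. Appl. Phys. **19**, L735 (1980).

[2] P. W. Anderson, Phys. Rev. **109**, 1492 (1958); K. Ishii, Prog. Theor. Phys. Suppl. **53**, 77 (1973).

[3] D. Liu and S. Das Sarma, Phys. Rev. B **51**, 13821 (1995).

[4] D. J. Thouless, Phys. Rev. Lett. **39**, 1167 (1977); K. B. Efetov and A. I. Larkin, Sov. Phys. JETP **58**, 444 (1983).

[5] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[6] H. Schulz-Baldes, Geom. Funct. Anal. **14**, 1089 (2004), arXiv:math-ph/0405018.

[7] O. N. Dorokhov, Sov. Phys. JETP **58**, 606 (1983).

[8] H.-Y. Xie, V. E. Kravtsov, and M. Müller, Phys. Rev. B **86**, 014205 (2012).

[9] A. Grabsch, arXiv:2611.34455.

[10] L. Tessieri and F. M. Izrailev, arXiv:cond-mat/0606199; see also F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. **512**, 125 (2012).

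[11] G. C. Papanicolaou and W. Kohler, Commun. Pure Appl. Math. **27**, 641 (1974); S. Bachmann and W. De Roeck, arXiv:0912.1574. Moment equations for the reflection matrix of a random waveguide appear in J. Garnier and K. Sølna, SIAM J. Appl. Math. **68**, 1574 (2008).

[12] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, Boston, 1985).

[13] R. L. Dobrushin, Theory Probab. Appl. **1**, 65 (1956).
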